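# A normal-form proof of the identification of periodic and cyclic fractional stable motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pipiras and Taqqu showed, for $1<\alpha<2$, that periodic and cyclic fractional stable motions can be recognised from an arbitrary kernel. They deduced a four-part decomposition of self-similar stable mixed moving averages. We give a short proof that uses none of the structure theory of stable processes and works for all $0<\alpha<2$. We centre and normalise each section of the kernel. The weighted distribution of the normalised sections depends only on the law of the process, and the generating flow becomes ordinary dilation.

## 1. Results

### Setting

We use the definitions of [1]. Fix $0<\alpha<2$. A *representation* $(X,\mu,G)$ consists of a standard Borel space $X$, a $\sigma$-finite measure $\mu$, and a Borel function $G:X\times\mathbb R\to\mathbb R$ such that
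$$G_t(x,u):=G(x,t+u)-G(x,u)\in L^\alpha(\mu(dx)\,du)\qquad(t\in\mathbb R).$$
It represents the symmetric $\alpha$-stable *mixed moving average* $\xi(t)=\int_{X\times\mathbb R}G_t\,dM_\alpha$, whose law is given by
$$-\log E\exp\Big(i\sum_k\theta_k\xi(t_k)\Big)=\int_X\int_{\mathbb R}\Big|\sum_k\theta_kG_{t_k}(x,u)\Big|^\alpha du\,\mu(dx).\tag{1}$$
Write $G^x=G(x,\cdot)$, and write $\xi^S$ for the integral over $S\times\mathbb R$.

All representations are assumed to have *full support*: there is no set of positive measure on which every $G_t$ vanishes a.e. By Fubini, this says that $G^x$ is not a.e. constant, for a.e. $x$. It can always be arranged by deleting the other points $x$, which contribute nothing to any $\xi^S$.

A measurable map is *nonsingular* if preimages of null sets are null. The representation is *minimal* if a nonsingular map $\Phi:X\times\mathbb R\to X\times\mathbb R$ must be the identity a.e. whenever, for some measurable $k(x,u)\neq0$,
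$$G_t\circ\Phi=k\,G_t\quad\text{a.e., for each }t.\tag{2}$$

Suppose that $\xi$ is self-similar, $\xi(c\,\cdot)\overset d=c^H\xi$, and put $\kappa=H-1/\alpha$. A *flow* is a jointly measurable action $(\psi_c)_{c>0}$ of the multiplicative group on $X$ by nonsingular maps. It *generates* the representation if, for each $c>0$,
$$c^{-\kappa}G(x,cu)=\epsilon_c(x)\Big(\frac{d(\mu\circ\psi_c)}{d\mu}(x)\Big)^{1/\alpha}G(\psi_cx,u+g_c(x))+j_c(x)\quad\text{a.e.}\tag{3}$$
Here $\epsilon_c(x)\in\{\pm1\}$ and $g_c(x)\in\mathbb R$ are jointly measurable and satisfy
$$\epsilon_{cc'}=\epsilon_c\cdot(\epsilon_{c'}\circ\psi_c),\qquad g_{cc'}=g_c/c'+g_{c'}\circ\psi_c.$$

Let $P$ be the set of points fixed by some $\psi_c$ with $c\ne1$, let $F$ be the set fixed by all $\psi_c$, and let $L=P\setminus F$. The flow is *periodic* if $P=X$ a.e. and *cyclic* if $L=X$ a.e. The process is a *periodic* (*cyclic*) *fractional stable motion*, abbreviated PFSM (CFSM), if the flow generating a minimal representation is periodic (cyclic).

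The kernels of linear fractional stable motions (LFSM) are
$$h(u)=\begin{cases}p\,u_+^\kappa+q\,u_-^\kappa,&\kappa\ne0,\\ p\ln|u|+q\,1_{(0,\infty)}(u),&\kappa=0.\end{cases}\tag{4}$$
For an arbitrary representation, define the following sets. Equalities of functions are meant a.e.
$$\begin{aligned}
C_P&=\{x: G^x(c\,\cdot)=b\,G^x(\cdot+a)+d\text{ for some }c>0,\ c\ne1,\ b\ne0,\ a,\ d\},\\
C_F&=\{x: G^x=h(\cdot+s)+d\text{ for some }h\text{ as in (4) and some }s,\ d\},\\
D&=\Big\{x:\int_0^\infty\!\!\int_{\mathbb R}c^{-H\alpha}|G_c(x,cu)|^\alpha\,du\,dc<\infty\Big\}.
\end{aligned}$$
Put $C_L=C_P\setminus C_F$ and $C=X\setminus D$.

### The theorems

In both theorems $0<\alpha<2$, and $(X,\mu,G)$ is any representation of a self-similar mixed moving average $\xi$.

**Theorem A (identification).** *The process $\xi$ has a minimal representation generated by a flow. Whichever such representation and flow are used in the definition,*

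*(a) $\xi$ is a PFSM if and only if $C_P=X$ $\mu$-a.e.;*

*(b) $\xi$ is a CFSM if and only if $C_L=X$ $\mu$-a.e.*

**Theorem B (decomposition).** *We have*
$$\xi=\xi^D+\xi^{C_F}+\xi^{C_L}+\xi^{C\setminus C_P}.$$
*The four terms are independent self-similar mixed moving averages whose laws do not depend on the representation. Moreover:*

1. *$\xi^D$ has a representation generated by a dissipative flow. It also has one on a space $(Y\times\mathbb R,\sigma(dy)\,ds)$ with a kernel of the form $e^{-\kappa s}K(y,e^su)$.*
2. *$\xi^{C_F}$ is a mixed LFSM: it has a representation all of whose sections are of the form (4).*
3. *$\xi^{C_L}$ is a CFSM, and $\xi^{C_F}+\xi^{C_L}$ is a PFSM.*
4. *$\xi^{C\setminus C_P}$ is not equal in law to a sum of two independent processes one of which is a nonzero PFSM.*

*If a flow generates the representation, then $D$ and $C$ are a.e. its dissipative and conservative parts. If the representation is also minimal, then $C_P=P$, $C_F=F$ and $C_L=L$ a.e.*

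### Previous work and what is new

For $1<\alpha<2$ these theorems are due to Pipiras and Taqqu [1], within the theory begun by Hardin [6] and Rosiński [7]; see also the monograph [5]. I know of no later simplification. Comparisons below refer to the arXiv version of [1].

That proof rests on three earlier papers:

- From [2] it takes the existence and uniqueness of minimal representations, the construction of their flows, and the factorisation of an arbitrary kernel through a minimal one.
- From [3] it takes the theory of the fixed and dissipative parts.
- From [4] it takes measurable selection arguments.

The restriction $\alpha>1$ comes from the existence of minimal representations, which [2] obtains for $\alpha\le1$ only under additional assumptions.

The present proof uses no result of [1]–[7]. It is new in three respects.

- One explicit normal form replaces the existence, uniqueness and factorisation theory. Theorem A(a) is complete at the end of Section 4.
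- The central difficulty in [1] is that (3) holds a.e. for each fixed $c$, whereas the period depends on $x$. Lemma 5 resolves this in a few lines, without selecting periods, and identifies the whole group of return times.
- The restriction $\alpha>1$ disappears.

Several ingredients have antecedents. Describing a stationary mixed moving average by a measure on kernels modulo shifts goes back to Surgailis, Rosiński, Mandrekar and Cambanis [9]. Lévy measures are used for classification in [10, 11]. Centred spectral functions and shift-invariant cones are used for max-stable processes in [12]. Lemma 4 is a version of a characterisation of minimality in [8]. Lemma 5 adapts the usual Fubini argument for almost equivariant maps [13, Appendix B].

Besides basic measure theory and the strong law of large numbers, we use uniqueness of the Lévy measure of an infinitely divisible law on $\mathbb R^n$. We also use four textbook facts about standard Borel spaces [14]: they embed in $[0,1]$; injective Borel images of Borel sets are Borel; projections of Borel sets are universally measurable; and probability measures disintegrate over Borel maps. Hopf's description of the dissipative part of a flow is recalled in Section 6.

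## 2. The normal form

Let $\gamma$ be the standard Gaussian measure. Let $L^0$ be the Polish space of a.e. classes of real measurable functions on $\mathbb R$, with convergence in $\gamma$-measure. Enumerate the rationals as $v_1,v_2,\dots$ and put
$$e_n(f)=\int_{-\infty}^{v_n}\arctan f\,d\gamma.$$
The map $e=(e_n):L^0\to\mathbb R^{\mathbb N}$ is continuous, odd and injective.

Define
$$K(f,u)=\tan\Big(\lim_{n\to\infty} n\int_u^{u+1/n}\arctan f(v)\,dv\Big),$$
with value $0$ where this is undefined. Then $K$ is jointly Borel, and $K(f,\cdot)=f$ a.e. by Lebesgue differentiation. Conversely, by Fubini, the sections of a jointly Borel function form a Borel map into $L^0$. Thus translations, dilations and the integrals used below are Borel operations on $L^0$.

Write $\Delta_tf=f(\cdot+t)-f$, and let
$$V=\{f\in L^0: f\text{ is nonconstant and }\Delta_tf\in L^\alpha(\mathbb R)\text{ for every }t\}.$$
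The $t$ with $\Delta_tf\in L^\alpha$ form a group, and a conull subgroup of $\mathbb R$ is all of $\mathbb R$. So "every $t$" may be replaced by "a.e. $t$". Hence $V$ is Borel, and Fubini gives $G^x\in V$ for a.e. $x$. On the exceptional null set we redefine $G^x=1_{[0,1]}$. This affects none of the assertions above.

For $f\in V$,
$$N(f):=\int_{\mathbb R}|\Delta_1f|^\alpha\,du\in(0,\infty).$$
Indeed, if $\Delta_1f=0$, then each $\Delta_tf$ is periodic and in $L^\alpha$, hence zero, so $f$ is constant.

Let $Z$ be the set of $z\in V$ such that

- $N(z)=1$;
- the least median of the probability measure $|\Delta_1z|^\alpha du$ is $0$;
- $\int\arctan z\,d\gamma=0$;
- the first nonzero $e_n(z)$ is positive.

**Lemma 1.** *Every $f\in V$ has a unique expression*
$$f=b\,z(\cdot+a)+d,\qquad z\in Z,\quad b\ne0,\quad a,d\in\mathbb R.$$
*The set $Z$ is Borel, and $z,a,b,d$ are Borel functions of $f$.*

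*Proof.* We need $z=(f(\cdot-a)-d)/b$ to satisfy the four conditions. The first determines $|b|=N(f)^{1/\alpha}$, and the second determines $a$. The third does not depend on the sign of $b$. It determines $d$, because
$$d\longmapsto\int\arctan\frac{f(u-a)-d}{|b|}\,\gamma(du)$$
decreases continuously and strictly from $\pi/2$ to $-\pi/2$. The fourth determines the sign of $b$.

The numbers $a$ and $d$ are thresholds of monotone functions, so they can be computed from rational arguments. Hence every step is Borel. Finally, $Z$ is the set where $(a,b,d)=(0,1,0)$. ∎

Call $[f]:=z$ the *shape* of $f$. Two functions have the same shape exactly when one is a nonzero multiple of a translate of the other, plus a constant.

The dilations $U_cf(u)=c^{-\kappa}f(cu)$ preserve $V$ and respect equality of shapes. They therefore induce a jointly Borel action on $Z$,
$$T_c[f]=[U_cf],$$
which does not depend on $H$. Write the normal form of $U_cz$ as
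$$U_cz=\beta_c(z)\,(T_cz)(\cdot+g_c(z))+j_c(z).\tag{5}$$
Apply $U_{c'}$ and use uniqueness in Lemma 1. This gives, everywhere on $Z$,
$$\beta_{cc'}=\beta_c\cdot(\beta_{c'}\circ T_c),\qquad g_{cc'}=g_c/c'+g_{c'}\circ T_c.\tag{6}$$

Let $Z_P$ and $Z_F$ be the sets of periodic and fixed points of $T$. Both are invariant. The set $Z_P$ is the projection of a Borel set, hence universally measurable. The set $Z_F$ is Borel, since a point fixed for a.e. $c$ is fixed for all $c$.

## 3. The shape measure

Given a representation, put $\pi(x)=[G^x]$, and let $a(x),b(x)$ be the parameters of $G^x$ in Lemma 1. The definition of $C_P$ says precisely that
$$C_P=\pi^{-1}(Z_P).\tag{7}$$
Define the *shape measure* on $Z$ by
$$\lambda(A)=\int_{\pi^{-1}(A)}|b(x)|^\alpha\,\mu(dx).$$
Its total mass is $\|G_1\|_\alpha^\alpha<\infty$, and
$$\lambda(A)=0\iff\mu(\pi^{-1}A)=0.\tag{8}$$
After translating $u$ by $a(x)$, the right side of (1) becomes
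$$\int_Z\int_{\mathbb R}\Big|\sum_k\theta_k\Delta_{t_k}z(u)\Big|^\alpha du\,\lambda(dz).\tag{9}$$
So $(Z,\lambda,K)$ also represents $\xi$, and $\lambda$ determines the law of $\xi$. The next lemma gives the converse.

**Lemma 2.** *The shape measure depends only on the law of $\xi$. More generally, suppose $\xi\overset d=\xi'+\eta$, where $\xi'$ is a mixed moving average with shape measure $\lambda'$ and $\eta$ is a process independent of $\xi'$. Then $\lambda'\le\lambda$.*

*Proof.* The first assertion follows from the second by taking $\eta=0$ and using symmetry. For the second, we read $\lambda$ off the Lévy measure of a sampled sequence $(\xi(\tau_i))_{i\ge1}$.

On $X\times\mathbb R\times(\mathbb R\setminus\{0\})$ put
$$m=\mu(dx)\,du\,|r|^{-1-\alpha}dr,\qquad f_{x,u,r}(t)=rG_t(x,u).$$
The function $f_{x,u,r}$ has shape $\pi(x)$, shift $a(x)+u$ and multiplier $rb(x)$. For Borel $A\subset Z$, let $E_A$ be the set of $f\in V$ whose normal form has $z\in A$, $0<a<1$ and $|b|>1$. Integrating in $u$ and $r$ gives
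$$m\{f_{x,u,r}\in E_A\}=\tfrac2\alpha\,\lambda(A).\tag{10}$$

Let $\tau_1,\tau_2,\dots$ be independent with law $\gamma$. For $y\in\mathbb R^{\mathbb N}$ put
$$\hat e_n(y)=\limsup_{k\to\infty}\frac1k\sum_{i\le k}1_{\{\tau_i\le v_n\}}\arctan y_i.$$
For each Borel function $f$, the strong law gives $\hat e((f(\tau_i))_i)=e(f)$ almost surely. By Fubini we can fix one sequence $(\tau_i)$ for which this holds for $m$-a.e. $f_{x,u,r}$, and likewise for the representation of $\xi'$.

Let $\nu$ be the image of $m$ under $(x,u,r)\mapsto(f_{x,u,r}(\tau_i))_i$, and define $\nu'$ similarly. The set $B_A=\hat e^{-1}(e(E_A))$ is Borel. It omits the zero sequence, because $0\notin V$. By (10),
$$\nu(B_A)=\tfrac2\alpha\lambda(A),\qquad\nu'(B_A)=\tfrac2\alpha\lambda'(A).$$
It remains to show that $\nu'\le\nu$ on $\mathbb R^{\mathbb N}\setminus\{0\}$.

Use the identity $|y|^\alpha=k_\alpha\int_{\mathbb R}(1-\cos ry)|r|^{-1-\alpha}dr$ in (1). It shows that the projection of $k_\alpha\nu$ to the first $n$ coordinates is, off the origin, the Lévy measure of $(\xi(\tau_i))_{i\le n}$. The same holds for $\nu'$ and $\xi'$.

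The characteristic function $\chi$ of $(\eta(\tau_i))_{i\le n}$ is the quotient of those of these two vectors. Hence $\chi(\theta)=\chi(k^{-1/\alpha}\theta)^k$ for all integers $k\ge1$, and $\chi$ is infinitely divisible. Lévy measures add under convolution, so $\nu'\le\nu$ on cylinder subsets of each set $\{|y_j|>1/k\}$. Both measures are finite on such a set, so the monotone class theorem extends the inequality to its Borel subsets. These countably many sets cover $\mathbb R^{\mathbb N}\setminus\{0\}$. ∎

The kernel with sections $U_cz$ on $(Z,\lambda)$ represents $c^{-H}\xi(c\,\cdot)$, by a change of variable in (9). By (5), its shape measure is the image of $|\beta_c|^\alpha\lambda$ under $T_c$. Lemma 2 therefore shows that $\xi$ is $H$-self-similar if and only if
$$\lambda(T_cB)=\int_B|\beta_c|^\alpha\,d\lambda\qquad\text{for all }c>0\text{ and Borel }B\subset Z.\tag{11}$$

**Lemma 3.** *The representation $(Z,\lambda,K)$ is minimal. If $\xi$ is self-similar, it is generated by $T$.*

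*Proof.* It has full support because every $z\in Z$ is nonconstant. Suppose $\Phi$ satisfies (2) for $K$, and write $\Phi(z,u)=(z',u')$. By Fubini, for a.e. $(z,u)$,
$$z'(\cdot+u')=k(z,u)\,z(\cdot+u)+\text{constant}\quad\text{in }L^0.$$
Uniqueness in Lemma 1 gives $(z',u')=(z,u)$. This proves minimality.

If $\xi$ is self-similar, (11) says that $T$ is nonsingular and $d(\lambda\circ T_c)/d\lambda=|\beta_c|^\alpha$. So (5) is (3) with $\epsilon_c=\operatorname{sign}\beta_c$, and (6) gives the required identities. ∎

## 4. Periodic points

**Lemma 4.** *If $(X,\mu,G)$ is minimal, then $\pi$ is injective on a conull Borel set.*

*Proof.* Suppose $\phi:X\to X$ is nonsingular and $\pi\circ\phi=\pi$. Then
$$\Phi(x,u)=\big(\phi x,\ u+a(x)-a(\phi x)\big)$$
is nonsingular by Fubini and satisfies (2) with $k=b(\phi x)/b(x)$. So minimality forces $\phi=\mathrm{id}$ a.e. We apply this to one particular $\phi$.

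Only null sets now matter, so assume that $X\subset[0,1]$ and that $\mu$ is a probability measure (the case $\mu=0$ is trivial). Disintegrate $\mu$ into probability measures $\mu_z$ carried by the fibres $\pi^{-1}\{z\}$. Let $R_z$ and $Q_z$ be their distribution and quantile functions, which are jointly Borel. On the fibre over $z$, define $\phi$ as follows.

- If $\mu_z$ has an atom, send the whole fibre to the first atom in the list $Q_z(v_n)$, $0<v_n<1$. Every atom occurs in this list.
- If $\mu_z$ has no atom, put $\phi(x)=Q_z(R_z(x)/2)$. Since $R_z(x)$ is uniform under $\mu_z$, the image of $\mu_z$ is at most $2\mu_z$.

In both cases $\mu_z\circ\phi^{-1}\ll\mu_z$. Hence, off a null set, $\phi(x)$ is defined and lies in the fibre of $x$. Put $\phi(x)=x$ on that null set. Then $\phi$ is nonsingular and $\pi\circ\phi=\pi$, so $\phi=\mathrm{id}$ a.e.

For a.e. $z$ this excludes the second case, where $R_z\circ\phi=R_z/2$ a.e. In the first case it forces $\mu_z$ to be a point mass. Thus the Borel set $\{x:\mu_{\pi(x)}=\delta_x\}$ is conull, and $\pi$ is injective on it. ∎

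**Lemma 5.** *If a minimal representation is generated by $\psi$, then for a.e. $x$,*
$$\{c>0:\psi_cx=x\}=\{c>0:T_c\pi(x)=\pi(x)\}.$$
*In particular, $P=\pi^{-1}(Z_P)$ and $F=\pi^{-1}(Z_F)$ a.e.*

*Proof.* Let $\pi$ be injective on the conull Borel set $X_0$. By nonsingularity and (3), for each $r>0$ and a.e. $x$,
$$\psi_rx\in X_0\quad\text{and}\quad\pi(\psi_rx)=T_r\pi(x).\tag{12}$$
By Fubini, a.e. $x$ satisfies (12) for a.e. $r$. Fix such an $x$. Given *any* $c>0$, choose $r$ so that (12) holds at both $r$ and $rc$. Then
$$\psi_cx=x\iff\psi_{rc}x=\psi_rx\iff T_{rc}\pi(x)=T_r\pi(x)\iff T_c\pi(x)=\pi(x).\qquad∎$$

**Proof of Theorem A(a).** Lemma 3 provides a minimal representation generated by a flow. Take any such representation and flow, and mark their objects with tildes. By Lemma 2, this representation has the same shape measure $\lambda$ as $(X,\mu,G)$. By Lemma 5, (8) and (7),
$$\widetilde P=\widetilde X\ \text{ a.e.}\iff\lambda(Z\setminus Z_P)=0\iff C_P=X\ \text{ a.e.}\qquad∎$$

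## 5. Fixed and cyclic points

**Lemma 6.** *For any representation of a self-similar $\xi$, we have $C_F=\pi^{-1}(Z_F)$ a.e.*

*Proof.* For $h$ as in (4), $U_ch-h$ is constant. Hence $C_F\subset\pi^{-1}(Z_F)$. For the converse, by (8) it suffices to show that $\lambda$-a.e. $z\in Z_F$ is a translate of a kernel (4), plus a constant.

For $z\in Z_F$, (6) shows that $c\mapsto\beta_c(z)$ is multiplicative, and hence positive. Applying (11) to subsets of $Z_F$ gives $\beta_c=1$ a.e. on $Z_F$, for each $c$. By Fubini, a.e. $z\in Z_F$ has $\beta_c(z)=1$ for a.e. $c$, and then for all $c$ by multiplicativity. Fix such a $z$.

Computing $g_{2c}$ in two ways from (6) gives $g_2/c+g_c=g_c/2+g_2$. Thus $g_c=s(1-1/c)$, where $s=2g_2$. For $f=z(\cdot+s)$, equation (5) becomes
$$U_cf=f+j_c,\qquad\text{whence}\qquad j_{cc'}=j_{c'}+(c')^{-\kappa}j_c.$$

- If $\kappa\ne0$, computing $j_{2c}$ in two ways gives $j_c=d(c^{-\kappa}-1)$ for a constant $d$. Put $f_0=f-d$.
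- If $\kappa=0$, then $j_c$ is measurable and additive in $\ln c$, so $j_c=p\ln c$. Put $f_0=f-p\ln|\cdot|$.

In both cases $U_cf_0=f_0$ for all $c$. So $|u|^{-\kappa}f_0(u)$ is invariant under all dilations, and is therefore a.e. constant on each half-line. Thus $f$ is a kernel (4) plus a constant. ∎

The coefficients found in this proof are Borel functions of $z$.

**Proof of Theorem A(b).** In the notation of part (a), Lemmas 5 and 6, with (7) and (8), give
$$\widetilde L=\widetilde X\ \text{ a.e.}\iff\lambda\text{ is carried by }Z_P\setminus Z_F\iff C_L=X\ \text{ a.e.}\qquad∎$$

## 6. Proof of Theorem B

**The partition.** For $f\in V$ put
$$I(f)=\int_0^\infty N(U_cf)\,\frac{dc}c\in(0,\infty].$$
The integral defining $D$ is $I(G^x)$. We have $I(U_cf)=I(f)$ and $I(bf(\cdot+a)+d)=|b|^\alpha I(f)$. Hence, by (5),
$$I(z)=\int_0^\infty|\beta_c(z)|^\alpha\,\frac{dc}c,\qquad I(z)=|\beta_c(z)|^\alpha I(T_cz).\tag{13}$$
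So $Z_D=\{z:I(z)<\infty\}$ is Borel and invariant, and $D=\pi^{-1}(Z_D)$.

The sets $Z_D$ and $Z_P$ are disjoint, by the geometric series argument of [1]. Indeed, if $T_pz=z$ with $p>1$, then $\beta_{pc}(z)=\beta_p(z)\beta_c(z)$, and so
$$I(z)=\sum_{n\in\mathbb Z}|\beta_p(z)|^{n\alpha}\int_1^p|\beta_c(z)|^\alpha\,\frac{dc}c=\infty.$$

Thus $Z$ is partitioned into the invariant sets
$$Z_D,\qquad Z_F,\qquad Z_P\setminus Z_F,\qquad Z\setminus(Z_D\cup Z_P).$$
Their preimages under $\pi$ are a.e. $D$, $C_F$, $C_L$ and $C\setminus C_P$. The four processes sum to $\xi$, and they are independent because they are integrals over disjoint sets.

Their shape measures are the restrictions of $\lambda$ to the four parts of $Z$. By Lemma 2 and (9), their laws do not depend on the representation. Each restriction satisfies (11), since the parts are invariant, so each process is self-similar.

**Comparison with a generating flow.** Hopf's criterion (see [15, Chapter 1]) describes the dissipative part of a flow as follows. For any strictly positive $w\in L^1(\mu)$, it is a.e. the set where
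$$\int_0^\infty w(\psi_cx)\,\frac{d(\mu\circ\psi_c)}{d\mu}(x)\,\frac{dc}c<\infty,$$
with a jointly measurable version of the derivative. Its complement is the conservative part.

Take $w(x)=N(G^x)$. By (3) and Fubini, this integral equals $I(G^x)$ for a.e. $x$. So the two parts are $D$ and $C$. The assertions about $P$, $F$ and $L$ for a minimal representation follow from (7) and Lemmas 5 and 6.

**Assertion 1.** By Lemma 3, $T$ generates the representation $(Z,\lambda|_{Z_D},K)$ of $\xi^D$. It is dissipative by the preceding paragraph.

Next put $Y=Z_D$ and $\sigma(dz)=\lambda(dz)/I(z)$. Consider the kernel with sections $U_cz$ on $(Y\times(0,\infty),\sigma(dz)\,dc/c)$. By (11), its shape measure gives a Borel set $A$ the mass
$$\int_0^\infty\!\!\int_{Z_D}1_A(T_cz)\frac{|\beta_c(z)|^\alpha}{I(z)}\,\lambda(dz)\frac{dc}c=\int_{A\cap Z_D}\int_0^\infty\frac1{I(T_{1/c}z)}\,\frac{dc}c\,\lambda(dz).$$
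By (13), $1/I(T_{1/c}z)=|\beta_{1/c}(z)|^\alpha/I(z)$, so the inner integral on the right equals $1$. The shape measure is therefore $\lambda|_{Z_D}$. The computation giving (9) now shows that this kernel has increments in $L^\alpha$ and represents $\xi^D$. Substitute $c=e^s$.

**Assertion 2.** Use the representation $(Z_F,\lambda,K)$ of $\xi^{C_F}$. By the proof of Lemma 6, its sections have the form (4) after we discard a null set and remove measurable shifts and constants. These operations do not change (1).

**Assertion 3.** Apply Theorem A to the restrictions of $G$ to $C_L$ and to $C_P$.

**Assertion 4.** Suppose $\xi^{C\setminus C_P}\overset d=\xi'+\eta$, with independent terms and $\xi'$ a PFSM. By the proof of Theorem A(a), the shape measure $\lambda'$ of $\xi'$ is carried by $Z_P$. By Lemma 2, $\lambda'\le\lambda|_{Z\setminus(Z_D\cup Z_P)}$. Hence $\lambda'=0$ and $\xi'=0$. ∎
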